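\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}

\title{Enumeration and Ricci curvature of nice nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ric}{ric}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic form of the classification of nice nilpotent Lie algebras. In dimension $n$ there are $n^{(1/8+o(1))n^2}$ nice diagrams, and the largest families depend on $(1/8+o(1))n^2$ parameters.

For a proportion of the diagrams that tends to one, every associated Lie algebra is two-step nilpotent and admits both a Riemannian nilsoliton and a nonflat Ricci-flat pseudoriemannian metric. This answers a question of Conti, del Barco and Rossi for almost all nice nilpotent Lie groups.
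\end{abstract}

Nice bases were introduced by Lauret and Will \cite{LW} in the study of Einstein solvmanifolds. On a nilpotent Lie algebra with a nice basis, diagonal metrics have diagonal Ricci tensor, and the existence of a nilsoliton becomes a linear problem \cite{Nik}. Conti and Rossi \cite{CR} encoded the nonzero brackets in a \emph{nice diagram} and used this notion to classify nice nilpotent Lie algebras of dimension $\leq9$. Their list has several thousand entries in dimension $9$, so tables cannot be pushed much further.

One of the main applications of these lists is the construction of indefinite Einstein metrics. It led Conti, del Barco and Rossi \cite{CBR} to ask whether every nilpotent Lie algebra admits a Ricci-flat metric. The answer is positive in dimension $\leq7$, and for nice Lie algebras of dimension $\leq9$ \cite{CBR,Conti}. In arbitrary dimension it is known for particular classes: two-step Lie algebras attached to graphs \cite{CBR} or quivers \cite{Miz}, certain parabolic nilradicals, and nice Lie algebras whose center has dimension at least $(n-3)/2$ \cite{CBR}.

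In this paper we treat both problems for $n\to\infty$. We show that there are $n^{(1/8+o(1))n^2}$ nice diagrams with $n$ nodes, and that the maximal number of parameters in a family is $(1/8+o(1))n^2$ (Theorem~\ref{thm:count}). We say that a property holds for \emph{almost all} nice diagrams if the proportion of isomorphism classes that have it tends to one. Our main result (Theorem~\ref{thm:main}) is the following:
\begin{quote}
\emph{For almost all nice diagrams $\Delta$, every choice of nonzero structure constants on $\Delta$ defines a two-step nilpotent Lie algebra that admits a Riemannian nilsoliton and a nonflat Ricci-flat metric.}
\end{quote}
The low-dimensional tables give no hint of this: in dimension $7$, only $19$ of the more than $150$ entries of \cite{CR} are two-step. The typical diagram also lies outside the range of the large center criterion (Remark~\ref{rem:center}). Our Ricci-flat metrics arise from a cancellation between the two terms of the Ricci tensor, whereas the arrow-breaking metrics of \cite{CBR} make each term vanish. We do not settle the question of \cite{CBR} for every nilpotent Lie algebra, nor for every nice one.

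The model for the enumeration is the theorem of Higman and Sims on $p$-groups \cite{Higman,Sims}, and its analogue for Lie algebras \cite{Neretin}. Su and Xia \cite{SX} recently proved that almost all $p$-groups have class two; see also \cite{LQ}. Generic two-step Lie algebras are known to admit nilsolitons \cite{Nik}. None of these results applies to nice Lie algebras, which depend on $O(n^2)$ parameters inside a variety whose dimension has order $n^3$. From Sims we borrow the idea of recovering many brackets from a small set of elements. Removing exceptional nodes and comparing with a growth rate is the method of Kleitman and Rothschild \cite{KR}, and the switchings of Section~\ref{sec:typical} are the usual Kempe changes for edge colorings and Latin squares.

\section{Nice diagrams and edge colorings}
\label{sec:diagrams}

A basis $\{e_1,\dotsc,e_n\}$ of a real nilpotent Lie algebra is \emph{nice} if each $[e_i,e_j]$ is a multiple of a basis element and each $e_i\lrcorner\, de^k$ is a multiple of an element of the dual basis. We identify basis elements with nodes. If $[a,b]$ is a nonzero multiple of the node $e$, we write $ab=ba=e$ and call $I=(\{a,b\},e)$ a \emph{triple}, with \emph{arguments} $a,b$ and \emph{target} $e$.

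In this language, a \emph{nice diagram} in the sense of \cite{CR} is a set of triples such that the arrows from arguments to targets form no directed cycle, and
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} a triple is determined by its two arguments, and also by its target and one argument;
\item\label{D2} if $a,b,x$ are distinct and $(ab)x=f$, then $(ax)b=f$ or $(bx)a=f$.
\end{enumerate}
By \ref{D1}, the argument pairs of the triples with a given target are disjoint. Condition \ref{D2} is a consequence of the Jacobi identity.

A Lie algebra with diagram $\Delta$ is given by nonzero constants $c_I$, $I\in\Delta$, satisfying the Jacobi identity. These form a semialgebraic set, possibly empty. Two of its points define equivalent nice Lie algebras when they are related by $\Aut(\Delta)\ltimes D_n$, where $D_n$ is the group of diagonal matrices \cite{CR}. The \emph{number of parameters} of $\Delta$ is the dimension of this set minus the dimension of the $D_n$-orbits; the latter is at most $n$.

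We call a node \emph{inner} if it is both a target and an argument, and we call a diagram \emph{two-step} if it has no inner node. On a two-step diagram, any nonzero constants define a nilpotent Lie algebra of step at most two.

Given a set of $q$ \emph{vertices} and a set of $p$ \emph{colors}, a \emph{$(q,p)$-coloring} is a graph on these vertices together with a proper coloring of its edges; some colors may be unused. We denote by $\kappa(q,p)$ the number of $(q,p)$-colorings, and by $E_u$ the set of edges of color $u$. Each $E_u$ is a matching, so for $n=p+q$ there are at most $pq/2\leq n^2/8$ edges.

Let $\Omega_n$ be the set of pairs consisting of a partition of $\{1,\dotsc,n\}$ into vertices and colors, and a coloring. Set
\[\tau_n=\frac{\abs{\Omega_n}}{n!}=\sum_{p+q=n}\frac{\kappa(q,p)}{q!\,p!}.\]
Reading an edge $xy$ of color $u$ as the triple $xy=u$, we obtain a surjection from $\Omega_n$ to the two-step diagrams on $\{1,\dotsc,n\}$. A diagram has at most $2^n$ preimages, and exactly one if it has no isolated node.

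\begin{lemma}
\label{lemma:lower}
We have $\tau_n\geq n^{(1/8-o(1))n^2}$, and there are two-step diagrams with $(1/8-o(1))n^2$ triples.
\end{lemma}
\begin{proof}
Fix an even integer $s$ and let $k=\lfloor n/2s\rfloor$. Take $q=sk$ vertices, divided into $s$ blocks of size $k$. Decompose the complete graph on the blocks into $s-1$ perfect matchings, and reserve $k$ colors for each matching. For each pair of blocks, color the $k^2$ edges between them with the corresponding $k$ colors, according to any Latin square. There are at least $(k!)^{2k}/k^{k^2}\geq(k/e^2)^{k^2}$ Latin squares of order $k$ \cite[Theorem~17.2]{vLW}. We obtain at least $(k/e^2)^m$ colorings with $m=\binom s2k^2=(1-1/s-o(1))n^2/8$ edges. Since $s$ is arbitrary, the statement follows.
\end{proof}

\section{Counting nice diagrams}
\label{sec:count}

In this section we show that the bound of Lemma~\ref{lemma:lower} is sharp, and that inner nodes have a cost.

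Let $\Delta$ be a nice diagram with $n$ nodes, $n$ large. Call a node \emph{heavy} if it is the target of at least $n^{2/3}$ triples. There is a set $S$ of at most $2n^{3/4}$ nodes such that every heavy node has the form $ab$ with $a,b\in S$. Indeed, if each node is put in $S$ independently with probability $n^{-1/4}$, the condition fails for a given heavy node with probability at most $\exp(-n^{1/6})$. Having fixed $S$, we divide the triples into three classes:
\begin{itemize}
\item a triple is \emph{small} if it has an argument in $S$ or its target is not heavy;
\item it is \emph{derived} if it is not small and has a heavy argument;
\item otherwise it is \emph{main}.
\end{itemize}
There are at most $3n^{7/4}$ small triples. A main triple has a heavy target and two arguments that are not heavy. So if $h$ nodes are heavy, there are at most $h(n-h)/2\leq n^2/8$ main triples.

\begin{proposition}
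\label{prop:upper}
The number of nice diagrams on $\{1,\dotsc,n\}$ with exactly $t$ inner nodes is at most
\[n^{n^2/8-tn/54+O(n^2/\log n)},\]
uniformly in $t$.
\end{proposition}
\begin{proof}
We describe $\Delta$ by the targets of at most $n^2/8-tn/54+O(n)$ triples, together with auxiliary data taking $2^{O(n^2)}$ values.

Include in the auxiliary data the set $S$, the heavy nodes, an expression $e=ab$ with $a,b\in S$ for each heavy node $e$, and all small triples. Consider a derived triple $ex=f$, with $e=ab$ heavy. Then $x\notin S$, so by \ref{D2} the node $f$ is $(ax)b$ or $(bx)a$. Both can be computed from small triples. Thus the derived triples are recovered from one of three symbols for each pair $(e,x)$, and we add these symbols to the auxiliary data.

For each inner node $e$ fix triples $a_eb_e=e$ and $ex_e=f_e$, and record them as well. Let $I$ be a main triple that contains an inner node $e$. With at most $3n$ exceptions, one of the following holds.
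\begin{enumerate}[label=(\roman*)]
\item $I$ is $ex=f$, with $x\neq a_e,b_e$. By \ref{D2}, up to interchanging $a_e$ and $b_e$, there are triples $a_ex=z$ and $zb_e=f$. The \emph{key} of $I$ consists of $e$, $x$ and one bit recording the interchange.
\item $I$ is $ab=e$, with $x_e\neq a,b$. By \ref{D2}, up to interchanging $a$ and $b$, there are triples $ax_e=z$ and $zb=f_e$. The \emph{key} of $I$ is $(e,a)$.
\end{enumerate}
Fix one such description for each nonexceptional $I$, and call the two triples that occur in it the \emph{supports} of $I$. They are different from $I$. By \ref{D1}, the triple $I$ can be recovered from its key and any set of triples of $\Delta$ that contains its supports.

Mark each of these triples $I$ independently with probability $1/3$. Declare $I$ \emph{omitted} if it is marked and its supports are not; this has probability at least $4/27$. The supports of an omitted triple are not omitted. Hence the omitted triples are recovered from the others and from the set of their keys, which takes at most $2^{3n^2}$ values.

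Let $N\leq n^2/8$ be the number of main triples, and $N_0$ the number of those that contain no inner node. The argument that bounds $N$, applied to the $n-t$ nodes that are not inner, gives $N_0\leq(n-t)^2/8$. For some marking, the number of main triples that are not omitted is at most
\[N-\frac4{27}(N-N_0-3n)\leq\frac{23}{27}\cdot\frac{n^2}8+\frac4{27}\cdot\frac{(n-t)^2}8+n\leq\frac{n^2}8-\frac{tn}{54}+n.\]
We include the set of their argument pairs in the auxiliary data, and list their targets.
\end{proof}

\begin{theorem}
\label{thm:count}
Up to isomorphism, the number of nice diagrams with $n$ nodes is $n^{(1/8+o(1))n^2}$, and so is the number of those that correspond to some Lie algebra. The maximal number of parameters of a nice diagram with $n$ nodes is $(1/8+o(1))n^2$.
\end{theorem}
\begin{proof}
The lower bounds follow from Lemma~\ref{lemma:lower}, and the upper bound on the number of diagrams from Proposition~\ref{prop:upper}. If $e=ab$ with $a,b\in S$, the Jacobi identity expresses $\ad e$ as a multiple of $[\ad a,\ad b]$. So the constants of the derived triples are rational functions of the constants of the small triples. Therefore, there are at most $n^2/8+3n^{7/4}$ parameters.
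\end{proof}

When $t$ is small compared with $n$, the error term in Proposition~\ref{prop:upper} is too large. In that range we will use the following.
\begin{lemma}
\label{lemma:local}
In a nice diagram with $t$ inner nodes, at most $6t^2$ triples contain an inner node.
\end{lemma}
\begin{proof}
Let $e$ be inner, with $a_e,b_e,x_e$ as above. By \ref{D1}, for a fixed node $y$ there are at most $t$ nodes $x$ such that $xy$ is inner.

If $ab=e$ and $x_e\neq a,b$, then $ax_e$ or $bx_e$ is inner by \ref{D2}. So $e$ is the target of at most $t+1$ triples. If $ex$ is defined and $x\neq a_e,b_e$, then $a_ex$ or $b_ex$ is inner. So $e$ is an argument of at most $2t+2$ triples. The total is at most $t(3t+3)\leq6t^2$.
\end{proof}

\section{Structure of a typical nice diagram}
\label{sec:typical}

We give $\Omega_n$ the uniform distribution, and say that an event holds \emph{with high probability} if its probability tends to one. For a set of vertices $Y$, we denote by $\deg_Y(x)$ the number of neighbors of $x$ in $Y$.

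\begin{lemma}
\label{lemma:switch}
Choose a $(q,p)$-coloring uniformly at random, and let $\lambda>0$.
\begin{enumerate}[label=(\roman*)]
\item Let $x_1,x_1',\dotsc,x_k,x_k'$ be distinct vertices outside a nonempty set $Y$. The probability that $\deg_Y(x_i')-\deg_Y(x_i)\geq\lambda$ for all $i$ is at most $\exp(-k\lambda^2/2\abs Y)$.
\item For two colors $u,u'$, the probability that $\abs{E_u}-\abs{E_{u'}}\geq\lambda$ is at most $\exp(-\lambda^2/2q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix two vertices $x,x'\notin Y$. Form a bipartite graph between the remaining vertices and the colors: join $z$ to $u$ by a red edge if $xz\in E_u$, and by a blue edge if $x'z\in E_u$. Its components are alternating paths and cycles. Interchanging red and blue on any set of components gives another $(q,p)$-coloring, with the same bipartite graph, which differs from the first only in the edges at $x$ and $x'$.

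Each component contributes $0$ or $\pm1$ to $\deg_Y(x')-\deg_Y(x)$, because a path with both ends in $Y$ has even length. So, on each class of colorings related by these interchanges, $\deg_Y(x')-\deg_Y(x)$ is a sum of at most $\abs Y$ independent random signs. Hoeffding's inequality gives (i) for $k=1$. The interchanges for one pair do not affect the edges between $Y$ and the other pairs, so the bounds multiply.

Part (ii) is proved in the same way, interchanging $u$ and $u'$ on the components of $E_u\cup E_{u'}$.
\end{proof}

\begin{proposition}
\label{prop:typical}
With high probability, an element of $\Omega_n$ has the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Both $p$ and $q$ are $(1/2+o(1))n$. Every vertex has degree $(1/2+o(1))n$, and every color has $(1/4+o(1))n$ edges. Any two degrees differ by at most $n^{0.6}$, and so do the sizes of any two colors.
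\item\label{T2} Every set $X$ of at least $n^{0.9}$ vertices spans at least $\abs X^2/10$ edges.
\item\label{T3} $q-p\geq n^{0.99}$.
\end{enumerate}
\end{proposition}
\begin{proof}
At most $2^{n+n^2}n^m$ elements of $\Omega_n$ have $m$ edges or fewer. By Lemma~\ref{lemma:lower}, with high probability there are $(1/8-o(1))n^2$ edges. Since this number is at most $pq/2$, both $p$ and $q$ are $(1/2+o(1))n$. Now \ref{T1} follows from Lemma~\ref{lemma:switch} with $\lambda=n^{0.6}$, taking $k=1$ and letting $Y$ consist of all the other vertices.

To prove \ref{T2}, apply Lemma~\ref{lemma:switch} with $k=\lceil\sqrt n\rceil$, $\abs Y\geq n^{0.9}/3$ and $\lambda=\abs Y/3$. There are at most $2^nn^{2k}$ choices for $Y$ and the pairs, and each has probability at most $\exp(-kn^{0.9}/54)$. So with high probability none occurs. Given $X$, take $Y\subset X$ with $\abs Y=\lfloor\abs X/2\rfloor$. By \ref{T1}, all but $o(n)$ of the vertices outside $Y$ have $\deg_Y\geq5\abs Y/6$. Hence fewer than $k$ vertices of $X\setminus Y$ have $\deg_Y\leq\abs Y/2$, and $X$ spans at least $(1-o(1))\abs X^2/8$ edges.

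To prove \ref{T3}, let $k=\lceil\log^2n\rceil$. We claim that the number of $(q,p)$-colorings that satisfy \ref{T1} but not \ref{T3} is at most $n^{-0.003kq}\kappa(q+k,p-k)$. Since $\binom nq\leq n^k\binom n{q+k}$, the claim implies \ref{T3}.

We delete the last $k$ colors with their edges, obtaining a \emph{reduced} coloring, and then add $k$ vertices as follows. Suppose that $\mathcal P$ is a set of pairs $(x,u)$, where the color $u$ is missing at the vertex $x$, and that each vertex and each color lies in at most $k$ pairs. By K\"onig's edge coloring theorem, we can assign a new vertex $v$ to each pair, so that pairs with a common entry receive different vertices. Joining $x$ to $v$ in color $u$ gives a $(q+k,p-k)$-coloring.

Observe that a graph on $q$ vertices with maximal degree at most $D\geq1$ has at most $2^qD^{q/2}$ matchings. Let $w$ be the largest number of colors missing at a vertex of the original coloring. We count separately according to two cases.

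\emph{Case $w\leq n^{0.99}$.} Each vertex of the reduced coloring has at most $q-p+w+k\leq3n^{0.99}$ non-neighbors. So a reduced coloring arises from at most $n^{(0.495+o(1))kq}$ original ones.

Select each edge of the reduced coloring independently with probability $\rho=0.999k/q$. Delete the selected edges, and for each selected edge $xy$ of color $u$ put $(x,u)$ and $(y,u)$ in $\mathcal P$. By Chernoff's bound and \ref{T1}, with high probability each vertex and color lies in at most $k$ pairs, and at least $0.499kq$ edges are selected. Each such selection has probability at most $\rho^{0.499kq}$, so there are at least $n^{(0.499-o(1))kq}$ of them. From the resulting coloring we recover the reduced one and the selection by pairing up at most $k$ vertices in each color, which can be done in at most $k^{kp}=n^{o(kq)}$ ways. Thus this case accounts for at most $n^{-(0.004-o(1))kq}\kappa(q+k,p-k)$ colorings.

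\emph{Case $w>n^{0.99}$.} A reduced coloring arises from at most $n^{(0.5+o(1))kq}$ original ones. By \ref{T1}, in the reduced coloring each vertex misses $(1+o(1))w$ colors, and each color misses $(1+o(1))w$ vertices. Put each missing pair in $\mathcal P$ independently with probability $\rho=0.9k/w$. With high probability each vertex and color lies in at most $k$ pairs, and $\abs{\mathcal P}\geq0.8kq$. As before, there are at least $n^{0.79kq}$ such sets $\mathcal P$. This time the resulting coloring determines both the reduced coloring and $\mathcal P$. Thus this case accounts for at most $n^{-0.28kq}\kappa(q+k,p-k)$ colorings, and the claim is proved.
\end{proof}

From now on we fix the $o(1)$ terms in \ref{T1}, and call a coloring \emph{typical} if it satisfies \ref{T1}--\ref{T3}.

\begin{lemma}
\label{lemma:growth}
For large $n$, we have $\tau_n\geq n^{n/25}\tau_{n-1}$.
\end{lemma}
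\begin{proof}
Take a typical coloring in $\Omega_{n-1}$. The complement of its graph has minimal degree $\delta\geq q-1-p\geq n^{0.99}/2$, and maximal degree at most $1.1\delta$. Choose $j=\lfloor q/10\rfloor$ disjoint edges of the complement, one at a time. At each step at least $q\delta/2-2.2\delta j\geq q\delta/4$ edges are available. So the complement has at least $(q\delta/4)^j/j!\geq\delta^j\geq n^{0.049n}$ matchings, and each can be given a new color. By Proposition~\ref{prop:typical}, $\tau_n\geq(1-o(1))n^{0.049n-1}\tau_{n-1}$.
\end{proof}

\begin{theorem}
\label{thm:typical}
The number of isomorphism classes of nice diagrams with $n$ nodes is $(1+o(1))\tau_n$. Almost all nice diagrams are the diagrams of typical colorings.
\end{theorem}
\begin{proof}
Typical colorings have no isolated node, so they determine at least $(1-o(1))\tau_n$ isomorphism classes. It suffices to show that there are at most $(1+o(1))\tau_n$ classes altogether.

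Let $w_n$ be the number of classes of two-step diagrams. At most $\tau_n$ of them have trivial automorphism group. Those with a node lying in at most $n/1000$ triples are obtained by adding this node to a smaller diagram, so their number is at most $(n^3+1)^{n/1000}w_{n-1}$.

Now suppose that every node lies in more than $n/1000$ triples, and that $\sigma$ is a nontrivial automorphism. In a two-step diagram, two nodes lie in at most one triple. If $\sigma$ moves a node $z$, then each triple through $z$ contains a second moved node, and these nodes are distinct. So at least $n/1000$ nodes are moved, and at least $n^2/(3\cdot10^6)$ triples contain a moved node. At most $n/2$ of these triples are fixed by $\sigma$, since $\sigma$ must then interchange their arguments. Therefore, $\sigma$ has at most $(1/8-10^{-7})n^2$ orbits on the set of triples. The diagram is determined by $\sigma$ and one triple in each orbit. So there are at most $n!\,2^{n^2}n^{(1/8-10^{-7})n^2}$ such diagrams, which is $o(\tau_n)$ by Lemma~\ref{lemma:lower}.

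By Lemma~\ref{lemma:growth}, we obtain
\[\frac{w_n}{\tau_n}\leq1+o(1)+n^{-0.03n}\,\frac{w_{n-1}}{\tau_{n-1}}.\]
Hence $w_n/\tau_n$ is bounded, and therefore $w_n\leq(1+o(1))\tau_n$.

It remains to count the diagrams with $t\geq1$ inner nodes. Those with $t>n/1000$ number $o(\tau_n)$, by Proposition~\ref{prop:upper} and Lemma~\ref{lemma:lower}. If $t\leq n/1000$, deleting the inner nodes and the triples that contain them leaves a two-step diagram. By Lemmas~\ref{lemma:local} and~\ref{lemma:growth}, the number of classes with $t$ inner nodes is at most
\[(n^3+1)^{6t^2}w_{n-t}\leq n^{0.019tn}\cdot2n^{-0.039tn}\tau_n.\]
The sum over $t\geq1$ is $o(\tau_n)$.
\end{proof}

\section{Nilsolitons and Ricci-flat metrics}
\label{sec:metrics}

In this section $\g$ is the Lie algebra defined by a $(q,p)$-coloring and arbitrary nonzero constants. Thus $[x,y]=c_{xy}u$ for each edge $xy$ of color $u$.

The \emph{root matrix} $M_\Delta$ has a row for each triple, with entries $-1$ at the arguments, $1$ at the target and $0$ elsewhere. By \cite[Theorem~3]{Nik}, a nonabelian nice nilpotent Lie algebra admits a nilsoliton if and only if $M_\Delta M_\Delta^t\alpha=(1,\dotsc,1)^t$ has a solution $\alpha$ with positive entries.

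\begin{proposition}
\label{prop:soliton}
If every vertex has degree greater than $n/3$ and every color has more than $q/3$ edges, then $\g$ admits a nilsoliton.
\end{proposition}
\begin{proof}
It suffices to find positive weights $\alpha$ on the edges with the same sum $a$ at every vertex and the same sum $b$ on every color; for then every entry of $M_\Delta M_\Delta^t\alpha$ equals $2a+b$.

Suppose that there are none. By Stiemke's theorem of the alternative, there are real numbers $\lambda_x,\mu_u$, not all zero, with $\sum\lambda_x=\sum\mu_u=0$ and $\lambda_x+\lambda_y+\mu_u\geq0$ for every edge $xy$ of color $u$. Let $-m<0$ be the least of these numbers. If $\mu_u=-m$, summing over $E_u$ gives
\[0\leq-m\abs{E_u}+m(q-2\abs{E_u})<0.\]
If $\lambda_x=-m$, summing over the edges at $x$ gives
\[0\leq-m\deg x+m(q-\deg x)+m(p-\deg x)<0.\]
Both are absurd.
\end{proof}

Given a set of colors $U$, we say that two vertices are \emph{$U$-adjacent} if they are joined by an edge with color in $U$. A set of vertices $W$ is \emph{$U$-independent} if no two of its elements are $U$-adjacent. We denote by $A$ the set of vertices outside $W$, and by $R$ the set of colors outside $U$.

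\begin{lemma}
\label{lemma:ricci}
Let $W$ be $U$-independent, with $\abs W-\abs U=q-p$, so that $\abs A=\abs R$. Given nonzero real numbers $h_x$, $x\in W$, set
\[Q_r=\sum_{\substack{xy\in E_r\\ x,y\in W}}h_xh_yc_{xy}^2\quad(r\in R),\qquad
P_a=\sum_{\substack{x\in W\\ x\ U\text{-adjacent to }a}}h_xc_{ax}^2\quad(a\in A).\]
If the lists $(Q_r)$ and $(P_a)$ have the same number of negative entries and the same number of zero entries, then $\g$ admits a Ricci-flat metric. If moreover $W$ spans more than $\abs U\abs W/2$ edges, this metric is not flat.
\end{lemma}
\begin{proof}
Choose a bijection $\pi\colon A\to R$ and nonzero numbers $s_a$ with $s_a^2Q_{\pi(a)}=P_a$. Define a metric whose only nonzero products between nodes are
\[\langle x,x\rangle=1/h_x\ \ (x\in W),\qquad\langle u,u\rangle=1\ \ (u\in U),\qquad\langle a,\pi(a)\rangle=s_a\ \ (a\in A).\]
On a nilpotent Lie algebra, the Ricci tensor is given by (see \cite{CBR})
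\[2\ric(v,w)=\langle dv^\flat,dw^\flat\rangle-\langle\ad v,\ad w\rangle.\]
On the span of the covectors dual to the vertices, the only nonzero products are $\langle x^*,x^*\rangle=h_x$ for $x\in W$.

If $v\in W\cup R$, then $v^\flat$ is closed. If $u\in U$, every term of $du^\flat$ has a factor $a^*$ with $a\in A$, so $du^\flat$ is orthogonal to all exact forms. If $a\in A$, then $a^\flat=s_a\pi(a)^*$, and different colors have different edges. Thus the first term equals $\sum_as_a^2Q_{\pi(a)}\,a^*\otimes a^*$.

The second term is $\sum_{x\in W}h_x\langle[v,x],[w,x]\rangle$. For nodes $v,w$, a summand is nonzero only if $vx$ and $wx$ are edges with the same color in $U$. Then $v=w$, and this vertex lies in $A$. So the second term equals $\sum_aP_a\,a^*\otimes a^*$, and $\ric=0$.

Under the last hypothesis, we can find $x\in W$ and $a\in A$ that are not $U$-adjacent and such that $x$ is joined to some $z\in W$ in color $\pi(a)$. Indeed, the number of pairs $(x,a)$ with the second property is twice the number of edges in $W$, while at most $\abs U\abs W$ pairs are $U$-adjacent. Define $B$ by $2\langle B(v,w),y\rangle=\langle[y,v],w\rangle+\langle v,[y,w]\rangle$. Since $\g$ is two-step, the curvature formula \cite[7.30]{Besse}, which is valid in any signature, gives up to the sign convention
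\[\langle \mathrm R(a,x)x,a\rangle=\langle B(a,x),B(a,x)\rangle-\langle B(a,a),B(x,x)\rangle-\tfrac34\langle[a,x],[a,x]\rangle.\]
Here $B(x,x)=0$, the vector $[a,x]$ is null, and $2B(a,x)^\flat=s_ac_{zx}z^*$. So the right hand side is $s_a^2c_{zx}^2h_z/4\neq0$.
\end{proof}

For positive $h_x$, the lemma requires that the vertices of $A$ with no $U$-neighbor in $W$ be exactly as many as the colors of $R$ with no edge in $W$. We first achieve this up to a small error, and then correct the error using some negative $h_x$. We write
\[d=q-p,\qquad j=\lceil n^{0.86}\rceil,\]
so that for a typical coloring $n^{0.99}\leq d=o(n)$. Given $W$ and $U$, let $X$ be the set of vertices outside $W$ that are not $U$-adjacent to any element of $W$.

\begin{lemma}
\label{lemma:pair}
For a typical coloring and large $n$, there are a set of colors $U$ and $U$-independent sets $C\subset W$ such that:
\begin{enumerate}[label=(\roman*)]
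\item $\abs W-\abs U=d$, $\abs U\leq n^{0.3}$ and $\abs C\leq n^{0.55}$;
\item all but at most $j$ colors have an edge inside $C$;
\item $j\leq\abs X=o(d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1}. \emph{Choose a set of colors $U_0$.}

Put each color in $U_0$ independently with probability $\rho=n^{-0.7}$. With high probability $\abs{U_0}\leq n^{0.3}$. A triangle has three distinct colors, so with high probability at most $n^{0.91}$ vertices lie in triangles with all colors in $U_0$.

Let $A_u$ be the adjacency matrix of $E_u$, and $\xi_u$ the indicator of $u\in U_0$. The symmetric matrices $(\xi_u-\rho)A_u$ are independent, have mean zero and norm at most one, and the sum of their variances has norm at most $\rho p\leq n^{0.3}$. By the matrix Bernstein inequality \cite[Theorem~1.4]{Tropp}, their sum has norm greater than $\lambda$ with probability at most $2q\exp(-\lambda^2/(2n^{0.3}+2\lambda/3))$. So with high probability its norm is at most $n^{0.16}$. By \ref{T2}, in any set $Y$ of at least $n^{0.9}$ vertices the average number of $U_0$-neighbors in $Y$ is then at least
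\begin{equation}
\label{eqn:expansion}
\rho\abs Y/5-n^{0.16}\geq n^{0.19}.
\end{equation}
Fix $U_0$ with these three properties.

\textbf{Step 2}. \emph{Choose $C$.}

Put each vertex in a set $C'$ independently with probability $n^{-0.45}$, and let $C$ consist of the elements of $C'$ with no $U_0$-neighbor in $C'$. For $u\notin U_0$, the number of edges of $E_u$ inside $C'$ is binomial, with mean $\mu\geq n^{0.1}/5$. The expected number of these edges that are not inside $C$ is at most $2\abs{U_0}n^{-0.45}\mu\leq2n^{-0.15}\mu$. Comparing both numbers with $\mu/2$, by the inequalities of Chernoff and Markov, we see that $u$ has no edge inside $C$ with probability at most $5n^{-0.15}$. So we can fix a $U_0$-independent set $C$ with $\abs C\leq n^{0.55}$ that satisfies (ii).

\textbf{Step 3}. \emph{Make $X$ small.}

Start with $W=C$ and $U=U_0$. As long as $\abs X\geq n^{0.9}$, add to $W$ a vertex of $X$ with at least $n^{0.19}$ $U$-neighbors in $X$; it exists by \eqref{eqn:expansion}. After at most $n^{0.81}$ additions we have $\abs X<n^{0.9}$, and $\abs W-\abs U<d$.

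\textbf{Step 4}. \emph{Increase $\abs W-\abs U$ to $d+j$.}

Call a vertex outside $W$ \emph{private} if it has exactly one $U$-neighbor in $W$. We repeatedly apply the first of the following moves that is available.
\begin{enumerate}[label=(\alph*)]
\item Add a vertex of $X$ to $W$.
\item Replace some $w\in W\setminus C$ with two private $U$-neighbors of $w$ that are not $U$-adjacent.
\item Remove from $U$ the color that joins the fewest private vertices to $W$.
\end{enumerate}
Each move preserves $U$-independence and the inclusion $C\subset W$, and increases $\abs W-\abs U$ by one. We stop when this difference is $d+j$, so $\abs W\leq2d$ throughout.

We claim that $\abs X=o(d)$ at all times. Move (a) decreases $X$. The other moves are applied when $X$ is empty, and after (b) we have $\abs X\leq\abs U$. Suppose that neither (a) nor (b) is available. Then $(\abs U+1)\abs W\geq q$, so $\abs U\geq q/2d-1$, which tends to infinity; in particular, (c) is available. If $w\in W\setminus C$ has more than one private $U$-neighbor, they all lie in triangles with colors in $U_0$. Hence the number of private vertices is at most
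\[\abs W+n^{0.91}+\abs C\abs U\leq3d.\]
A vertex with two $U$-neighbors in $W$ is joined to them by different colors. So after (c) we have $\abs X\leq3d/(q/2d-1)=o(d)$, proving the claim.

\textbf{Step 5}. \emph{Remove $j$ vertices.}

Assign each vertex outside $W\cup X$ to one of its $U$-neighbors in $W$. Since $\abs{W\setminus C}\geq d$, there are $j$ elements of $W\setminus C$ to which at most $jq/d$ vertices are assigned in total. Remove them from $W$. They now belong to $X$, and $\abs X$ has increased by at most $j+jq/d=o(d)$. Thus (i) and (iii) hold.
\end{proof}

\begin{proposition}
\label{prop:ricciflat}
If the coloring is typical and $n$ is large, then $\g$ admits a nonflat Ricci-flat metric.
\end{proposition}
\begin{proof}
Take $U,C,W$ as in Lemma~\ref{lemma:pair}. Call a color \emph{poor} if it has no edge inside $C$. By \ref{T2}, some $y\in W\setminus C$ has at least $d/6$ neighbors in $W\setminus C$.

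For $F\subset W\setminus(C\cup\{y\})$, let $\nu(F)$ be the number of vertices that are $U$-adjacent to $y$, or are $U$-adjacent to an element of $F$ but to no element of $C$. We have $\nu(\emptyset)\leq n^{0.3}$, and adding an element to $F$ increases $\nu$ by at most $n^{0.3}$. For the largest $F$ we have $\nu(F)\geq q-\abs W-\abs X-\abs C\abs U\geq q/2$. Adding one at a time elements that increase $\nu$, we find $F$ with
\[\abs F\leq2j,\qquad2j\leq\nu(F)\leq3j.\]
Let $L=W\setminus(C\cup F\cup\{y\})$. Let $N$ be the set of those $x\in L$ that are joined to $y$ by a color $r(x)$ that is not poor. Then $\abs N\geq d/6-3j\geq d/7$. The colors $r(x)$ are distinct and lie in $R$; we call them \emph{controlled}.

For $\varepsilon>0$ and $\theta\in(0,\infty)^N$, set
\[h_y=-\varepsilon^{-3},\qquad h_x=\begin{cases}1&x\in C,\\-\varepsilon&x\in F,\\\theta_x\varepsilon^3&x\in N,\\\varepsilon^3&x\in L\setminus N.\end{cases}\]
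The next two paragraphs hold for $\varepsilon$ small enough, uniformly for $\theta$ in any compact set.

Looking at the leading term, we see that $P_a$ is negative for exactly $\nu(F)$ vertices $a$, and is zero exactly when $a\in X$.

The sign and the order of $h_xh_{x'}$ depend only on the sets that contain $x$ and $x'$:
\[\begin{array}{ccccccccc}
yC&yF&yL&CC&CF&FF&CL&FL&LL\\\hline
-\varepsilon^{-3}&\varepsilon^{-2}&-1&1&-\varepsilon&\varepsilon^2&\varepsilon^3&-\varepsilon^4&\varepsilon^6
\end{array}\]
Terms of the same order and opposite sign occur in $Q_r$ only when $r$ has edges of both types $yL$ and $CC$, that is, when $r$ is controlled. For the other colors of $R$, the sign of $Q_r$ is therefore independent of $\theta$ and $\varepsilon$. It can be zero only if $r$ is poor, and negative only if $r$ is poor or joins $y$ to $C$. So these colors give $z_0\leq j\leq\abs X$ zero entries and $\nu_0\leq j+\abs C\leq\nu(F)$ negative entries.

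For a controlled color, $Q_{r(x)}$ is a polynomial in $\varepsilon$ and $\theta$ of the form
\[Q_{r(x)}=S_x-c_{xy}^2\theta_x+O(\varepsilon),\]
where $S_x>0$ is the contribution of the edges inside $C$. Since $\nu(F)+\abs X=o(d)$, we can choose $\sigma_x\in\{-1,0,1\}$ for $x\in N$, taking the value $-1$ exactly $\nu(F)-\nu_0$ times and the value $0$ exactly $\abs X-z_0$ times. At $\varepsilon=0$, the system
\[Q_{r(x)}=\sigma_xS_x/2,\qquad x\in N,\]
has a solution with all $\theta_x>0$, and its Jacobian in $\theta$ is diagonal and invertible. By the implicit function theorem, it has a nearby solution for every small $\varepsilon>0$. The list $(Q_r)$ then has $\nu(F)$ negative entries and $\abs X$ zero entries, like $(P_a)$.

Finally, $W$ spans at least $\abs W^2/10>\abs U\abs W/2$ edges by \ref{T2}. The statement follows from Lemma~\ref{lemma:ricci}.
\end{proof}

\begin{theorem}
\label{thm:main}
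For almost all nice diagrams $\Delta$, every choice of nonzero structure constants on $\Delta$ defines a two-step nilpotent Lie algebra that admits both a Riemannian nilsoliton and a nonflat Ricci-flat pseudoriemannian metric.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:typical}, we may assume that $\Delta$ is the diagram of a typical coloring. Proposition~\ref{prop:soliton} applies by \ref{T1}, and Proposition~\ref{prop:ricciflat} gives the Ricci-flat metric.
\end{proof}

\begin{remark}
A two-step nilpotent Lie algebra has a derivation with nonzero trace, so it has no Einstein metric of nonzero scalar curvature \cite[Theorem~4.1]{CR2}. Thus, on almost all nice nilpotent Lie groups, left-invariant Einstein metrics exist and are all Ricci-flat. If the structure constants are rational, the metrics of Theorem~\ref{thm:main} descend to compact nilmanifolds.
\end{remark}

\begin{remark}
\label{rem:center}
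For a typical coloring the center of $\g$ is spanned by the colors, so by \ref{T3} its dimension is at most $(n-n^{0.99})/2$. Hence the criterion of \cite{CBR} that requires a center of dimension at least $(n-3)/2$ applies to a vanishing proportion of the nice diagrams.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Besse}
A.~L. Besse.
\newblock {\em Einstein manifolds}.
\newblock Springer, Berlin, 1987.

\bibitem{Conti}
D.~Conti.
\newblock The Ricci-flatness that lurks in weight.
\newblock arXiv:2403.00697.

\bibitem{CBR}
D.~Conti, V.~del Barco, and F.~A. Rossi.
\newblock Diagram involutions and homogeneous Ricci-flat metrics.
\newblock arXiv:1908.05975.

\bibitem{CR}
D.~Conti and F.~A. Rossi.
\newblock Construction of nice nilpotent Lie groups.
\newblock arXiv:1803.09248.

\bibitem{CR2}
D.~Conti and F.~A. Rossi.
\newblock Einstein nilpotent Lie groups.
\newblock {\em J. Pure Appl. Algebra}, 223(3):976--997, 2019.

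\bibitem{Higman}
G.~Higman.
\newblock Enumerating $p$-groups. I: Inequalities.
\newblock {\em Proc. London Math. Soc. (3)}, 10:24--30, 1960.

\bibitem{KR}
D.~J. Kleitman and B.~L. Rothschild.
\newblock Asymptotic enumeration of partial orders on a finite set.
\newblock {\em Trans. Amer. Math. Soc.}, 205:205--220, 1975.

\bibitem{LW}
J.~Lauret and C.~Will.
\newblock Einstein solvmanifolds: existence and non-existence questions.
\newblock {\em Math. Ann.}, 350(1):199--225, 2011.

\bibitem{LQ}
Y.~Li and Y.~Qiao.
\newblock From almost tight $p$-group enumeration to $2$-group domination among finite groups.
\newblock arXiv:2610.14509.

\bibitem{vLW}
J.~H. van Lint and R.~M. Wilson.
\newblock {\em A course in combinatorics}.
\newblock Cambridge University Press, second edition, 2001.

\bibitem{Miz}
F.~Mizoguchi.
\newblock Two-step nilpotent Lie algebras obtained by quivers and geometric structures.
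\newblock arXiv:2610.25883.

\bibitem{Neretin}
Yu.~A. Neretin.
\newblock An estimate for the number of parameters defining an $n$-dimensional algebra.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 51(2):306--318, 1987.

\bibitem{Nik}
Y.~Nikolayevsky.
\newblock Einstein solvmanifolds and the pre-Einstein derivation.
\newblock {\em Trans. Amer. Math. Soc.}, 363(8):3935--3958, 2011.

\bibitem{Sims}
C.~C. Sims.
\newblock Enumerating $p$-groups.
\newblock {\em Proc. London Math. Soc. (3)}, 15:151--166, 1965.

\bibitem{SX}
N.~Su and B.~Xia.
\newblock Almost all finite groups are $2$-groups of class two.
\newblock arXiv:2610.11092.

\bibitem{Tropp}
J.~A. Tropp.
\newblock User-friendly tail bounds for sums of random matrices.
\newblock {\em Found. Comput. Math.}, 12(4):389--434, 2012.

\end{thebibliography}

\end{document}
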